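\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ga}{\mathbf G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sect}{\mathsf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
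\DeclareMathOperator{\divi}{div}

\title[Compactifications of vector groups: a short proof]
{Points of bounded height \\ on compactifications of vector groups: \\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chambert-Loir and Tschinkel on
rational points of bounded height on equivariant compactifications of vector
groups. It covers all big line bundles, gives a power saving, and uses no
resolution of singularities.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The prototype for counting rational points of bounded height is Schanuel's
formula for $\mathbf P^n$~\cite{schanuel}. For other varieties, the order of
growth was predicted by Batyrev and Manin~\cite{BM}, and the leading constant
by Peyre~\cite{peyre} and by Batyrev and Tschinkel~\cite{BT}. Using Poisson
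summation over the adeles, Chambert-Loir and Tschinkel~\cite{CLT} confirmed
these predictions for \emph{equivariant compactifications of vector groups}.
This class contains, for instance, the blow-up of $\mathbf P^n$ along any
smooth subvariety of a hyperplane. Their work has been continued in several
directions:
\begin{itemize}
\item integral points~\cite{CLT12} and Campana points~\cite{PSTV} on the same
varieties;
\item bi-equivariant compactifications of unipotent groups~\cite{ST}, and
forms of vector groups over function fields~\cite{alfaraj};
\item one-sided compactifications of solvable and other groups, in a recent
preprint of Takloo-Bighash, Tanimoto and Tschinkel~\cite{TTT}.
\end{itemize}
Like~\cite{CLT}, the papers in the first two groups compute local integrals
along a boundary with normal crossings. The main theorem of~\cite{TTT} needs
no such hypothesis for unipotent groups. It gives the leading term of the
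anticanonical count, and asserts neither an error term nor a meromorphic
continuation.

\medskip

Our purpose is to prove the whole of the main theorem of~\cite{CLT} by
simpler means. Let $F$ be a number field and $G=\ga^n$, with $n\geq1$.
\emph{Let $X$ be a smooth projective $F$-variety which contains $G$ as a dense
open subset and to which the translation action of $G$ extends.} Write
$D_\alpha$ ($\alpha\in\cA$) for the irreducible components of the reduced
boundary $D=X\setminus G$. They may be singular or geometrically reducible,
and they may meet in any way.

The $D_\alpha$ form a basis of $\Pic(X)$ and generate the effective cone. Let
$\rho=(\rho_\alpha)$ be the anticanonical class. Fix a class
$\lambda=(\lambda_\alpha)$ interior to the effective cone and a smooth adelic
metric on the corresponding line bundle $\mathcal L_\lambda$. Let $H$ be the
resulting height, and set
\[
a=\max_\alpha\frac{\rho_\alpha}{\lambda_\alpha},\qquad
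\cB=\{\alpha\,;\,\rho_\alpha=a\lambda_\alpha\},\qquad
b=\#\cB,\qquad
c_\lambda=\prod_{\alpha\in\cB}\lambda_\alpha^{-1}.
\]

\begin{theo}[Chambert-Loir and Tschinkel]\label{theo.main}
\textup{a)} The height zeta function
\[ Z(s)=\sum_{x\in G(F)}H(x)^{-s} \]
is absolutely convergent for $\Re(s)>a$, uniformly on closed vertical strips.
For some $\delta>0$ it extends meromorphically to $\Re(s)>a-\delta$. Its only
pole there is $s=a$, of order exactly $b$, and $(s-a)^bZ(s)$ grows at most
polynomially in vertical strips.

\textup{b)} There are real numbers $\tau_\lambda>0$ and $\delta'>0$, and a
real polynomial $P$ with leading term $c_\lambda\tau_\lambda T^{b-1}/(b-1)!$,
such that, as $B\to\infty$,
\[ \#\{x\in G(F)\,;\,H(x)\leq B\}=B^aP(\log B)+O(B^{a-\delta'}). \]

\textup{c)} If $\lambda=\rho$, then $\tau_\lambda$ is Peyre's Tamagawa number
$\tau(\mathcal K_X)$.
\end{theo}

We keep the Poisson formula as the framework. Two observations remove most of
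the work that surrounds it in~\cite{CLT}.

The first concerns the order of the pole. For general $\lambda$, infinitely
many characters may contribute to the leading coefficient, and one has to
exclude cancellation among them. In~\cite[\S7]{CLT} this is done with a second
Poisson formula, a desingularization of the closure of a subgroup, and the
adjunction formula. We use instead that, for real $\sigma$,
\[ Z(\sigma)\asymp\int_{G(\A_F)}H(x)^{-\sigma}\dd x \]
(Proposition~\ref{prop.compare}). So the order of the pole can be read off
from the trivial character, even when the leading coefficient cannot.

The second concerns the local integrals. The theorem only asks us to cross the
line $\Re(s)=a$ by some positive amount. Now a small negative power of an
equation of $D$ is integrable on $X(F_v)$, uniformly in $v$; this comes down
to factoring a polynomial in one variable (Lemma~\ref{lemm.moment}). By
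H\"older's inequality, \emph{every} set of Tamagawa measure $O(q_v^{-2})$ is
then negligible, whatever its shape, also slightly to the left of $\Re(s)=a$.
What remains are the integral points and the points which meet one boundary
component transversally at a general point. Hence we need no equivariant
resolution, no comparison of $a$ and $b$ under blow-ups, no formula of Denef's
type, and no separate treatment of the nonsplit case
(compare~\cite[\S\S6, 9, 11]{CLT}).

Several ingredients are borrowed. The integration by parts at infinity, the
use of the Lang--Weil estimate, and the cancellation along a pole of a linear
form come from~\cite[\S\S8--10]{CLT}. The stability of the height under
bounded translations appears in~\cite[\S5]{CLT}, where it serves to justify
the Poisson formula. Using such stability to compare a count with a volume is
an old idea, which goes back to Gauss and underlies the well-rounded sets
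of~\cite{EM}. The separation of transverse contacts from a remainder of mass
$O(q_v^{-2})$ is also used in~\cite{TTT}, for volumes and leading terms. The
local integrability of small negative powers of a polynomial is classical.

No result of these papers is assumed below. Besides standard algebraic
geometry, we use the Lang--Weil estimate, Fourier analysis on $\A_F/F$, and
the basic analytic properties of Dedekind zeta functions.
Sections~\ref{sec.geometry}--\ref{sec.asymptotics} reduce the theorem to
Proposition~\ref{prop.main}, which is proved in the last two sections.

\section{Geometry of the boundary}\label{sec.geometry}

The facts in this section are well known (see~\cite{HT}). Since $G$ is affine,
$D$ has pure codimension one.

\begin{lemm}\label{lemm.invariant}
The pull-backs of the divisor $D_\alpha$ under the action and under the
projection $G\times X\to X$ are equal.
\end{lemm}

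\begin{proof}
The automorphism $(g,x)\mapsto(g,x+g)$ of $G\times X$ preserves $G\times D$,
so it permutes the components $G\times D_\alpha$. As it is the identity on
$\{0\}\times X$, it preserves each of them.
\end{proof}

\begin{prop}\label{prop.picard}
The $D_\alpha$ form a basis of $\Pic(X)$ and generate the effective cone. The
section $\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_n$ of
$K_X^{-1}$ has divisor $\sum\rho_\alpha D_\alpha$, with all
$\rho_\alpha\geq1$.
\end{prop}

\begin{proof}
We get a basis because $\Pic(G)=0$ and the units on $G$ are constant. Suppose
that the class of $\sum d_\alpha D_\alpha$ is effective. Then
$\mathrm H^0(X,\cO(\sum d_\alpha D_\alpha))$ is a nonzero space of polynomials
on $G$, stable under translations by Lemma~\ref{lemm.invariant}. A nonzero
element $f$ of least degree satisfies $f(x+g)-f(x)=0$ for all $g\in G(F)$.
So $f$ is constant, and all $d_\alpha\geq0$.

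The action extends the vector fields $\partial/\partial x_i$ to $X$. They are
independent at each point of $G$. They are dependent at each point of $D$,
whose orbit has dimension less than $n$.
\end{proof}

In particular all $\lambda_\alpha$ are positive, and $a>0$.

Let $F_\alpha$ be the algebraic closure of $F$ in $F(D_\alpha)$. We write
$\zeta_\alpha$ for its Dedekind zeta function, $\zeta_\alpha^*>0$ for the
residue at $1$, and $\zeta_{\alpha,v}$ for the product of the Euler factors
above a place $v$ of $F$ (equal to $1$ if $v\mid\infty$). Recall that
$(s-1)\zeta_\alpha(s)$ is entire, with polynomial growth in vertical strips.
The geometric components of $D$ form a basis of $\Pic(X_{\bar F})$, so the
Artin $L$-function of this Galois module is $\prod_\alpha\zeta_\alpha$.

\section{Metrics and measures}\label{sec.metrics}

We use the normalized absolute values $\abs\cdot_v$, the standard character
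$\psi=\prod\psi_v$ of $\A_F/F$ and the selfdual Haar measures of~\cite{tate}.
Then $G(\A_F)/G(F)$ is compact of volume $1$. Its characters are the
$\psi\circ f_\xi$, where $\xi\in F^n$ and $f_\xi(x)=\sum\xi_ix_i$. At a finite
place, $\oo_v$, $\mm_v$ and $k_v$ denote the ring of integers, its maximal
ideal and the residue field, and $q=q_v=\#k_v$.

A function on an $F_v$-manifold is called \emph{smooth} if it is
$\mathcal C^\infty$ (for $v\mid\infty$) or locally constant (for
$v\nmid\infty$). A \emph{smooth adelic metric} on a line bundle is a family of
$v$-adic metrics for which nonvanishing local sections have smooth norms, and
which is induced by one integral model at almost all places.

Let $\sect_\alpha$ be the canonical section of $\cO(D_\alpha)$, and
$\sect_D=\prod\sect_\alpha$. We identify $K_X^{-1}$ with
$\cO(\sum\rho_\alpha D_\alpha)$ by Proposition~\ref{prop.picard}. Choose
smooth adelic metrics on the $\cO(D_\alpha)$. They induce a metric on
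$\mathcal L_\lambda$, which differs from the given one by positive smooth
functions at finitely many places. Absorbing the $\lambda_\alpha$-th roots of
these functions in one $\cO(D_\alpha)$, we make the two metrics equal.

\medskip

Fix a finite set $S$ of places containing the infinite and the ramified ones.
Thus for $v\notin S$ the ring $\oo_v$ has volume $1$, and $\psi_v$ is trivial
on $\oo_v$ but not on $\mm_v^{-1}$. We take $S$ so large that $X$ has a smooth
projective model over the $S$-integers which induces the metrics outside $S$,
and to which the action, the equality $G=X\setminus\bigcup D_\alpha$ and the
identification of $K_X^{-1}$ extend. Models are denoted by the same letters as
their generic fibres. We shall enlarge $S$ finitely many times, in order to
extend further open sets, maps and identities to the model.

The local Tamagawa measure $\mu_v$ on $X(F_v)$ is given in local coordinates
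by $\mathrm dt_1\cdots\mathrm dt_n/
\norm{\mathrm dt_1\wedge\dots\wedge\mathrm dt_n}_v$. The set $D(F_v)$ is null,
and on $G(F_v)$
\begin{equation}\label{eq.mu}
\mathrm d\mu_v=\prod_\alpha\norm{\sect_\alpha}_v^{\rho_\alpha}\dd x .
\end{equation}
Weak approximation holds for $G$, so $X(F)$ is dense in $X(\A_F)$, and Peyre's
definition~\cite{peyre} reads
\begin{equation}\label{eq.peyre}
\tau(\mathcal K_X)=\prod_\alpha\zeta_\alpha^*\cdot
\prod_v\Big(\mu_v(X(F_v))\prod_\alpha\zeta_{\alpha,v}(1)^{-1}\Big).
\end{equation}
(His discriminant factor is contained in the selfdual measures.)

For $v\notin S$, the \emph{residue class} of $\tilde x\in X(k_v)$ is the set
of points of $X(F_v)=X(\oo_v)$ reducing to $\tilde x$. By Hensel's lemma,
\'etale coordinates on the model at $\tilde x$ map this class bijectively onto
a coset of $\mm_v\times\dots\times\mm_v$ in $\oo_v^n$. They turn $\mu_v$ into
the Haar measure, and regular functions on the model into power series over
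$\oo_v$ centred at a point of the coset. In particular, each residue class has
measure $q^{-n}$.

\section{Heights and translations}\label{sec.heights}

The height extends to a continuous function on $G(\A_F)$ by
\[
H(x)=\prod_vH_v(x_v),\qquad
H_v=\prod_\alpha\norm{\sect_\alpha}_v^{-\lambda_\alpha};
\]
note that $H_v=1$ on $G(\oo_v)$ for $v\notin S$. Put
$H_\infty=\prod_{v\mid\infty}H_v$.

\begin{lemm}\label{lemm.cocycle}
The function $\gamma_v(g,x)=\log\big(H_v(x+g)/H_v(x)\big)$ extends to a smooth
function on $G(F_v)\times X(F_v)$. If $v\notin S$, it vanishes for
$g\in G(\oo_v)$.
\end{lemm}

\begin{proof}
Let $t$ and $t'$ be local equations of $D_\alpha$ at $x_0$ and at $x_0+g_0$.
Near $(g_0,x_0)$, the quotient
$\norm{\sect_\alpha(x+g)}_v/\norm{\sect_\alpha(x)}_v$ is
$\abs{t'(x+g)/t(x)}_v$ times a positive smooth function, and $t'(x+g)/t(x)$ is
a unit by Lemma~\ref{lemm.invariant}. If $v\notin S$, an element of $G(\oo_v)$
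is an automorphism of the model which preserves $D_\alpha$, hence also
$\norm{\sect_\alpha}_v$.
\end{proof}

\begin{coro}\label{coro.translate}
\textup{a)} The height is invariant under a compact open subgroup
$\mathbf K=\prod_{v\nmid\infty}K_v$ of the finite adelic points of $G$, with
$K_v=G(\oo_v)$ for $v\notin S$.

\textup{b)} One has $H(x+g)\asymp H(x)$, uniformly for $x\in G(\A_F)$ and $g$
in a compact subset of $G(\A_F)$.

\textup{c)} For each differential operator $\partial$ on $G(F\otimes\R)$ with
constant coefficients and of order at most $k$, one has
$\abs{\partial H_\infty^{-s}}\ll(1+\abs s)^k\abs{H_\infty^{-s}}$.
\end{coro}

\begin{proof}
The space $X(F_v)$ is compact and $\gamma_v(0,\cdot)=0$. For finite $v$ it
follows that $\gamma_v(g,\cdot)=0$ for $g$ near $0$, whence a). If $g$ stays
in a compact set, the $\gamma_v(g_v,\cdot)$ are bounded, and they vanish
outside a fixed finite set of places; this is b). For c), differentiate
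\[
H_\infty(x+g)^{-s}
=H_\infty(x)^{-s}\exp\Big(-s\sum_{v\mid\infty}\gamma_v(g_v,x_v)\Big)
\]
with respect to $g$ at $g=0$. The derivatives of $\gamma_v$ which occur are
bounded on $X(F_v)$.
\end{proof}

\begin{prop}\label{prop.compare}
Uniformly for $\sigma$ in a bounded real interval,
\[ Z(\sigma)\asymp\int_{G(\A_F)}H(x)^{-\sigma}\dd x. \]
In particular, if one side is finite then so is the other.
\end{prop}

\begin{proof}
Let $\mathcal F$ be a relatively compact fundamental domain for $G(F)$ in
$G(\A_F)$. The integral equals
$\sum_{x\in G(F)}\int_{\mathcal F}H(x+g)^{-\sigma}\dd g$, and
Corollary~\ref{coro.translate}\,b) applies to each term.
\end{proof}

\section{Poisson summation}\label{sec.poisson}

Fix $\mathbf K$ as above, and let $\Lambda$ be the group of $\xi\in F^n$ such
that $\psi\circ f_\xi$ is trivial on $\mathbf K$. It is commensurable with
$\oo_F^n$, hence a lattice in $F^n\otimes\R$, and it is contained in $\oo_v^n$
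for $v\notin S$. We fix a norm $\norm\cdot$ on $F^n\otimes\R$.

Put $z_\alpha=s\lambda_\alpha-\rho_\alpha$. By~\eqref{eq.mu}, the local
Fourier transforms of $H^{-s}$ are
\begin{equation}\label{eq.local}
\begin{split}
\hat H_v(\xi;s)&=\int_{G(F_v)}H_v^{-s}\,\psi_v(f_\xi)\dd x\\
&=\int_{X(F_v)}\prod_\alpha\norm{\sect_\alpha}_v^{z_\alpha}\,
\psi_v(f_\xi)\dd\mu_v .
\end{split}
\end{equation}
Let $\cA(\xi)$ be the set of $\alpha$ such that the rational function $f_\xi$
has no pole along $D_\alpha$. Then $\cA(0)=\cA$. For $\xi\neq0$ we have
$\cA(\xi)\neq\cA$, because $X$ is projective. Set
\[
\phi_v(\xi;s)=\hat H_v(\xi;s)
\prod_{\alpha\in\cA(\xi)}\zeta_{\alpha,v}(1+z_\alpha)^{-1}.
\]
Sections~\ref{sec.integrability} and~\ref{sec.local} are devoted to the
following statement.

\begin{prop}\label{prop.main}
There are $\delta>0$ and $\kappa\geq0$ such that the following holds on the
strip $\Omega=\{a-\delta<\Re(s)<a+1\}$, for all $\xi\in\Lambda$.

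\textup{a)} The integrals~\eqref{eq.local} converge absolutely and are
holomorphic in~$s$.

\textup{b)} One has $\sum_v\sup_{s\in\Omega}\abs{\phi_v(\xi;s)-1}<\infty$. In
particular, the product $\phi(\xi;s)=\prod_v\phi_v(\xi;s)$ is holomorphic.

\textup{c)} For every integer $k\geq0$, uniformly in $\xi$ and $s$,
\[ \abs{\phi(\xi;s)}\ll_k(1+\abs s)^k(1+\norm\xi)^{\kappa-k}. \]
\end{prop}

\begin{coro}\label{coro.poisson}
For $a<\Re(s)<a+1$ the series $Z(s)$ converges absolutely, and
\begin{equation}\label{eq.poisson}
Z(s)=\sum_{\xi\in\Lambda}\phi(\xi;s)
\prod_{\alpha\in\cA(\xi)}\zeta_\alpha(1+z_\alpha).
\end{equation}
The term $\xi=0$ is the integral of $H^{-s}$ over $G(\A_F)$.
\end{coro}

\begin{proof}
All $\Re(z_\alpha)$ are positive, so the product $\prod_v\hat H_v(\xi;s)$
converges absolutely to the term of index $\xi$ in~\eqref{eq.poisson}. The
case where $\xi=0$ and $s$ is real shows that $H^{-s}$ is integrable. Its
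Fourier transform at $\xi\in\Lambda$ is therefore this product. At
$\xi\in F^n\setminus\Lambda$ it vanishes, by $\mathbf K$-invariance.

By Proposition~\ref{prop.compare}, $Z(s)$ converges absolutely. By
Corollary~\ref{coro.translate}\,b), the series $\sum_{x\in G(F)}H(x+g)^{-s}$
then converges locally uniformly in $g$, to a continuous function on
$G(\A_F)/G(F)$. Its Fourier coefficients are the transforms just computed, and
they are absolutely summable by Proposition~\ref{prop.main}\,c). So the
function is the sum of its Fourier series. Evaluate at $g=0$.
\end{proof}

\section{The pole of the height zeta function}\label{sec.pole}

\begin{proof}[Proof of Theorem~\ref{theo.main}\,\textup{a)}]
By Corollary~\ref{coro.poisson}, $Z(\sigma)$ is finite for $a<\sigma<a+1$.
Hence only finitely many points of $G(F)$ have height below a given bound, and
the assertion on convergence follows.

Decrease $\delta$ so that $\delta<a$ and $\Re(z_\alpha)>0$ on $\Omega$ for all
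$\alpha\notin\cB$. For $\alpha\in\cB$ we have $z_\alpha=\lambda_\alpha(s-a)$.
Thus each of the finitely many functions
$(s-a)^b\prod_{\alpha\in\cA(\xi)}\zeta_\alpha(1+z_\alpha)$ is holomorphic on
$\Omega$, with polynomial growth. Take $k>\kappa+n[F:\Q]$ in
Proposition~\ref{prop.main}\,c). After multiplication by $(s-a)^b$, the
series~\eqref{eq.poisson} then converges locally uniformly on $\Omega$, to a
holomorphic function of polynomial growth.

Let $\Theta$ be the value of this function at $a$. We have to show that it is
not zero. By Proposition~\ref{prop.compare},
\begin{align*}
\Theta=\lim_{\sigma\to a^+}(\sigma-a)^bZ(\sigma)
&\gg\lim_{\sigma\to a^+}(\sigma-a)^b\int_{G(\A_F)}H(x)^{-\sigma}\dd x\\
&=c_\lambda\,\phi(0;a)\prod_{\alpha\in\cB}\zeta_\alpha^*
\prod_{\alpha\notin\cB}\zeta_\alpha(1+a\lambda_\alpha-\rho_\alpha).
\end{align*}
The number $\phi(0;a)$ is an absolutely convergent product of positive
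factors. Hence $\Theta>0$.
\end{proof}

We define $\tau_\lambda=\Theta/(ac_\lambda)$.

\begin{proof}[Proof of Theorem~\ref{theo.main}\,\textup{c)}]
For $\lambda=\rho$ we have $a=1$ and $\cB=\cA$. A term of~\eqref{eq.poisson}
with $\xi\neq0$ has a pole of order at most $\#\cA(\xi)<b$, so it contributes
nothing to $\Theta$. Therefore $\tau_\rho=\phi(0;1)\prod_\alpha\zeta_\alpha^*$.
Since $\hat H_v(0;1)=\mu_v(X(F_v))$, this is~\eqref{eq.peyre}.
\end{proof}

\begin{rema}
For arbitrary $\lambda$, formula~\eqref{eq.poisson} expresses $\tau_\lambda$
as an absolutely convergent sum of Euler products, over the $\xi$ with
$\cA(\xi)\supset\cB$. The body of~\cite{CLT} gives further information which
is not part of Theorem~\ref{theo.main} and which we do not reprove: an
expression of $\tau_\lambda$ as a sum over the cosets of a subgroup and, for a
boundary with strict normal crossings, exact local formulas and an explicit
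domain of continuation.
\end{rema}

\section{The counting function}\label{sec.asymptotics}

Part b) follows from part a) by a Tauberian argument which goes back to
Landau; see~\cite[Theorem~B]{PTZ} for a sharper form. We recall it for
completeness.

\begin{proof}[Proof of Theorem~\ref{theo.main}\,\textup{b)}]
For $k\geq0$ put
\[
N_k(u)=\frac1{k!}\sum_{H(x)\leq e^u}(u-\log H(x))^k,\qquad
M_k(u)=\res_{s=a}\frac{Z(s)e^{su}}{s^{k+1}}.
\]
These are $k$-fold primitives of $N_0$ and $M_0$. Moreover
$M_0(u)=e^{au}P(u)$, where $P$ is a real polynomial of degree $b-1$ with
leading coefficient $\Theta/(a\,(b-1)!)=c_\lambda\tau_\lambda/(b-1)!$. Fix $k$
large. Perron's formula and a shift of the contour to $\Re(s)=a-\delta/2$ give
\[
N_k(u)=\frac1{2\pi i}\int_{\Re(s)=a+1/2}\frac{Z(s)e^{su}}{s^{k+1}}\dd s
=M_k(u)+O(e^{(a-\delta/2)u}).
\]
Take $k$-th difference quotients with steps $h$ and $-h$, where $0<h\leq1$.
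Those of $N_k$ are averages of $N_0$ over $[u,u+kh]$ and over $[u-kh,u]$, and
likewise for $M_k$. As $N_0$ is nondecreasing, we obtain for $u\geq1$
\[
N_0(u)=M_0(u)+O\big(hu^{b-1}e^{au}+h^{-k}e^{(a-\delta/2)u}\big).
\]
The choice $h=e^{-\delta u/(2k+2)}$ gives the result, for any positive
$\delta'<\delta/(2k+2)$.
\end{proof}

\section{Uniform integrability}\label{sec.integrability}

We turn to Proposition~\ref{prop.main}. From now on, implied constants do not
depend on $v$, $\xi$ or $s$.

\begin{lemm}\label{lemm.moment}
There is an $\eta$ with $0<\eta\leq1/2$ such that, for all places $v$,
\[ \int_{X(F_v)}\norm{\sect_D}_v^{-\eta}\dd\mu_v\ll1. \]
\end{lemm}

\begin{proof}
Cover $X$ by finitely many affine open sets $U$, each with an equation $h$ of
$D$ and an \'etale map $t=(t_1,\dots,t_n)$ to affine space. As $\dim D<n$,
some nonzero polynomial $R$ vanishes on $t(D\cap U)$. As $D$ is reduced, $h$
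divides $R(t)$ in $\cO(U)$. After a linear change of coordinates and a
scaling, $R$ is monic in $t_1$. Multiplying by a power of $t_1$, we may give
it the same degree $m\geq1$ in $t_1$ for all $U$. Put $\eta=1/(2m)$.

Fix $t_2,\dots,t_n\in F_v$ and let $\theta_1,\dots,\theta_m\in\bar F_v$ be the
roots of $R$ in $t_1$. By the inequality of arithmetic and geometric means,
\[
\abs{R(t)}_v^{-\eta}\leq\frac1m\sum_{j=1}^m\abs{t_1-\theta_j}_v^{-1/2}.
\]
Let $\Delta\subset F_v$ be a closed disc, and $\theta_j'$ a point of $\Delta$
nearest to $\theta_j$. Then $\abs{t_1-\theta_j'}_v\leq4\abs{t_1-\theta_j}_v$
for $t_1\in\Delta$, so that
\[
\int_\Delta\abs{R(t)}_v^{-\eta}\dd t_1
\leq2\int_{\Delta-\Delta}\abs w_v^{-1/2}\dd w<\infty .
\]
The bound does not depend on $t_2,\dots,t_n$. For $v\notin S$ and
$\Delta=\oo_v$ it equals $2(1+q^{-1/2})$. Hence $\abs R_v^{-\eta}$ is locally
integrable on $F_v^n$ for every $v$, and for $v\notin S$ its integral over
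$\oo_v^n$ is at most $4$.

Near any point of $X(F_v)$, one of the maps $t$ is a chart in which $\mu_v$
has bounded density and $\abs{R(t)}_v/\norm{\sect_D}_v$ is bounded. By
compactness, each integral in the lemma is finite.

It remains to bound them for almost all $v$. Enlarge $S$ so that the cover,
the equations, the \'etale maps and the divisibilities extend to the model.
For $v\notin S$ the sets $U(\oo_v)$ cover $X(F_v)$, and on $U(\oo_v)$ we have
$\norm{\sect_D}_v=\abs h_v\geq\abs{R(t)}_v$. The fibres of the \'etale map $t$
on the model have at most $e$ points, for some $e$. Thus $t$ sends at most $e$
residue classes to the same coset in $\oo_v^n$, and the integral over
$U(\oo_v)$ is at most $4e$.
\end{proof}

Put $\eps=\eta/4\leq1/8$, and define the strip $\Omega$ by
$\delta=\eps/\max\lambda_\alpha$. Then $\Re(z_\alpha)\geq-\eps$ on $\Omega$,
for all $\alpha$.

\begin{coro}\label{coro.holder}
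For all places $v$, all measurable $E\subset X(F_v)$ and all $s\in\Omega$,
\[
\int_E\prod_\alpha\norm{\sect_\alpha}_v^{\Re(z_\alpha)}\dd\mu_v
\ll\mu_v(E)^{3/4}.
\]
The functions $\hat H_v(\xi;\cdot)$ are holomorphic on $\Omega$, and
$\hat H_v(\xi;s)\ll1$.
\end{coro}

\begin{proof}
The $\norm{\sect_\alpha}_v$ are bounded independently of $v$, so the integrand
is $\ll\norm{\sect_D}_v^{-\eps}$. By H\"older's inequality,
\[
\int_E\norm{\sect_D}_v^{-\eps}\dd\mu_v\leq
\mu_v(E)^{3/4}\Big(\int_{X(F_v)}\norm{\sect_D}_v^{-\eta}\dd\mu_v\Big)^{1/4}.
\]
Now apply Lemma~\ref{lemm.moment}, which also gives $\mu_v(X(F_v))\ll1$.
Holomorphy follows by dominated convergence.
\end{proof}

\section{Computation at the good places}\label{sec.local}

By generic smoothness, we can choose for each $\alpha$ an affine open set
$U_\alpha\subset X$ which meets $D_\alpha$ and no other component of $D$, with
\'etale coordinates $(t,y)=(t,y_2,\dots,y_n)$ such that $t$ is an equation of
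$D_\alpha^\circ=D_\alpha\cap U_\alpha$. Then $y$ is \'etale on
$D_\alpha^\circ$. Being smooth and integral, $D_\alpha^\circ$ is a
geometrically integral variety over $F_\alpha$. We enlarge $S$ so that all
this extends to the model.

We use the Lang--Weil estimate~\cite{LW} in the following form. Let $Y$ be a
scheme of finite type over a ring of $S$-integers, whose generic fibre has
dimension at most $e$. Then $\#Y(k_v)=O(q^e)$. If the generic fibre is
geometrically integral of dimension $e$, then $\#Y(k_v)=q^e+O(q^{e-1/2})$. The
constants depend only on $Y$.

Let $r_{\alpha,v}$ be the number of places of $F_\alpha$ above $v$ with
residue field $k_v$. Each $k_v$-point of $D_\alpha^\circ$ lies over exactly
one of them. Applying the estimate over $F_\alpha$, we get for $v\notin S$
\begin{equation}\label{eq.LW}
\#D_\alpha^\circ(k_v)=r_{\alpha,v}\,q^{n-1}+O(q^{n-3/2}).
\end{equation}

For $\xi\in\Lambda$, write on $U_\alpha$
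\[ f_\xi=u/t^d,\qquad u\in\cO(U_\alpha), \]
with $d=d_\alpha(\xi)\geq0$ minimal. Thus $d=0$ exactly when
$\alpha\in\cA(\xi)$, and otherwise $u$ does not vanish identically on
$D_\alpha^\circ$. Since $f_\xi$ is a linear combination of $x_1,\dots,x_n$,
the integers $d$ are bounded. We add to $S$ the places which divide their
nonzero values.

\begin{lemm}\label{lemm.zeros}
One can enlarge $S$, independently of $\xi$, so that all the functions $u$ are
regular on the model of $U_\alpha$ and the following holds. For each
$\xi\in\Lambda$ there is a set $S(\xi)\supset S$ of $O(\log(2+\norm\xi))$
places such that, for $v\notin S(\xi)$ and $\alpha\notin\cA(\xi)$, the
function $u$ has $O(q^{n-2})$ zeros in $D_\alpha^\circ(k_v)$.
\end{lemm}

\begin{proof}
We may fix $\alpha$ and $d$. Choose a basis $(\xi^{(i)})$ of the group
$\{\xi\in\Lambda\,;\,d_\alpha(\xi)\leq d\}$, and enlarge $S$ so that the
functions $u_i=t^df_{\xi^{(i)}}$ are regular on the model. If
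$d_\alpha(\xi)=d$, then $u=\sum m_iu_i$ with integers $m_i\ll\norm\xi$. This
gives the first assertion.

The field $L=F(D_\alpha^\circ)=\cO(D_\alpha^\circ)\otimes_{F[y]}F(y)$ is
finite over $F(y)$. Let $M=(M_i)$ be indeterminates. By the Cayley--Hamilton
theorem, $\sum M_iu_i$ divides its norm $N_{L/F(y)}(\sum M_iu_i)$ in $L[M]$.
Multiplying this norm by a suitable nonzero element of $F[y]$, we obtain a
polynomial $Q\in\oo_F[M,y]$ which is divisible by $\sum M_iu_i$ in
$\cO(D_\alpha^\circ)[M]$. Enlarge $S$ so that this holds on the model.

Suppose that $d_\alpha(\xi)=d\geq1$. Then $u\neq0$ in $L$, so $Q(m,y)$ is a
nonzero polynomial in $y$. Choose one of its nonzero coefficients. This is an
element of $\oo_F$ whose absolute norm is polynomially bounded in $\norm\xi$,
so it has $O(\log(2+\norm\xi))$ prime divisors. Put them in $S(\xi)$. At any
other $v\notin S$, the reduction of $Q(m,y)$ is nonzero and of bounded degree,
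so it has $O(q^{n-2})$ zeros in $k_v^{n-1}$. The map $y$ sends the zeros of
$u$ to these, and its fibres have bounded cardinality.
\end{proof}

\begin{prop}\label{prop.firstorder}
For $\xi\in\Lambda$, $v\notin S(\xi)$ and $s\in\Omega$,
\[
\hat H_v(\xi;s)
=1+\sum_{\alpha\in\cA(\xi)}r_{\alpha,v}\,q^{-1-z_\alpha}+O(q^{-5/4}).
\]
\end{prop}

\begin{proof}
The set $G(\oo_v)$ contributes $1$ to~\eqref{eq.local}. For
$\tilde x\in D_\alpha^\circ(k_v)$, let $W(\tilde x)$ be the part of its residue
class where $\abs t_v=q^{-1}$. It has measure $q^{-n}-q^{-n-1}$, and on it
$\prod_\beta\norm{\sect_\beta}_v^{z_\beta}=q^{-z_\alpha}$.

The rest of $X(F_v)$ has measure $O(q^{-2})$. Indeed, it consists of
$O(q^{n-1})$ sets of measure $q^{-n-1}$, together with the $O(q^{n-2})$
residue classes over $D\setminus\bigcup D_\alpha^\circ$, a set of dimension at
most $n-2$. By Corollary~\ref{coro.holder},
\[
\hat H_v(\xi;s)=1+\sum_\alpha q^{-z_\alpha}
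\sum_{\tilde x\in D_\alpha^\circ(k_v)}I(\tilde x)+O(q^{-3/2}),
\]
where
\[ I(\tilde x)=\int_{W(\tilde x)}\psi_v(u/t^d)\dd t\dd y . \]
Since $\abs{q^{-z_\alpha}}\leq q^{1/8}$, it is enough to evaluate each inner
sum up to $O(q^{-3/2})$. When $d\geq1$, the zeros of $u$ contribute
$O(q^{-2})$ by Lemma~\ref{lemm.zeros}. In that case we may therefore assume
that $u(\tilde x)\neq0$.

\emph{Case 1. $d=0$.} --- The integrand is $1$. By~\eqref{eq.LW}, the inner
sum is $r_{\alpha,v}q^{-1}+O(q^{-3/2})$.

\emph{Case 2. $d=1$.} --- The unit $u$ is constant modulo $\mm_v$. So $u/t$
takes each nonzero value in $\mm_v^{-1}/\oo_v$ on a set of measure $q^{-n-1}$.
Hence $I(\tilde x)=-q^{-n-1}$, and the inner sum is $O(q^{-2})$.

\emph{Case 3. $d\geq2$.} --- For $c\in\mm_v^{d-1}$, the substitution
$t\mapsto(1+c)t$ preserves $W(\tilde x)$ and its measure. It leaves $t$, hence
$u$, unchanged modulo $\mm_v^d$, and $(1+c)^{-d}\equiv1-dc$ modulo $\mm_v^d$.
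So it multiplies the integrand by $\psi_v(-dcu/t^d)$. As $d$ and $u$ are
units, this is a nontrivial character of $c\in\mm_v^{d-1}$ at each point of
$W(\tilde x)$. Averaging over $c$ gives $I(\tilde x)=0$, and the inner sum is
$O(q^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
Part a) is contained in Corollary~\ref{coro.holder}. At every finite place,
since $\Re(z_\alpha)\geq-1/8$,
\[
\zeta_{\alpha,v}(1+z_\alpha)^{-1}
=1-r_{\alpha,v}\,q^{-1-z_\alpha}+O(q^{-7/4}).
\]
With Proposition~\ref{prop.firstorder}, this gives
$\phi_v(\xi;s)=1+O(q^{-5/4})$ for $v\notin S(\xi)$. With
Corollary~\ref{coro.holder}, it gives $\abs{\phi_v(\xi;s)}\leq C$ for all $v$
and some constant $C\geq1$. This proves b), and shows that for some
$\kappa\geq0$
\[
\prod_{v\nmid\infty}\abs{\phi_v(\xi;s)}\ll C^{\#S(\xi)}
\ll(1+\norm\xi)^\kappa .
\]
Finally, $\prod_{v\mid\infty}\phi_v(\xi;s)$ is the Fourier transform of
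$H_\infty^{-s}$ on the real vector space $G(F\otimes\R)$. By
Corollaries~\ref{coro.translate}\,c) and~\ref{coro.holder}, the derivatives of
$H_\infty^{-s}$ of order at most $k$ have $L^1$-norm $\ll_k(1+\abs s)^k$.
Integration by parts shows that the transform is
$\ll_k(1+\abs s)^k(1+\norm\xi)^{-k}$. This proves c), and completes the proof
of Theorem~\ref{theo.main}.
\end{proof}

\end{document}
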